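\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Self-similar solutions attract all finite energy solutions of the unforced inviscid dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long time behaviour of the inviscid dyadic model without force is determined, for every ratio between shells. Each non-zero global solution with finite energy, of arbitrary sign, is shown to select one self-similar solution and to approach it with a relative error which is uniform over the shells and smaller than $t^{-1}$ by a power. This proves a conjecture of Barbato, Flandoli and Morandin, and implies that Kolmogorov's law holds at every large time. The optimal growth condition under which positive solutions immediately acquire finite energy is also found.
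\end{abstract}

\section{Introduction}

This paper is devoted to the system
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
X_0(t)=0, & \quad t\geq0,\\
\dot X_n(t)=k_{n-1}X_{n-1}^2(t)-k_nX_n(t)X_{n+1}(t), & \quad t\geq0,\quad n\geq1,
\end{array}
\right.
\end{equation}
with $k_n=\lambda^n$ and $\lambda>1$. It goes back to Desnyansky and Novikov \cite{DN} and was taken up in \cite{FriPav}, \cite{KatPav} as a model of the energy cascade in the Euler equations; see the survey \cite{CDF}. When a constant force acts on the first component, Cheskidov, Friedlander and Pavlovi\'c \cite{CFP} proved that a fixed point with Kolmogorov scaling attracts the positive solutions in $l^2$.

The unforced problem was studied, for $\lambda=2$, by Barbato, Flandoli and Morandin \cite{BFM}. They proved that positive solutions with bounded initial data have energy $O(t^{-2})$, together with a weak lower bound of the same order. They also constructed and classified the finite energy \emph{self-similar} solutions. These form a family
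\begin{equation}\label{family}
X_1=\dots=X_{n_0}=0,\qquad X_{n_0+n}(t)=\frac{\lambda^{-n_0}a_n}{t-t_0},\quad n\geq1,
\end{equation}
with parameters $n_0$ and $t_0$, where $a_n$ decays like $k_n^{-1/3}$, in agreement with Kolmogorov's law \cite{K41}. They conjectured that this family attracts all other solutions. They further asked whether a solution selects one member of the family or drifts along it, and whether the convergence is strong enough to transfer Kolmogorov's law to general solutions.

Later work has dealt with the profile and with regularity. Jeong \cite{Jeong} gave another construction of $(a_n)$, written for $\lambda=2$ with the remark that it applies to all $\lambda>1$, and recorded numerical evidence for the conjecture. He and Metta \cite{Metta} also treated more general nonlinearities. Barbato and Morandin \cite{BM} proved that solutions with nonincreasing energy become positive, and that positive solutions satisfy $\sup_n n^{-\alpha}k_n^{1/3}X_n(t)<\infty$ for $\alpha>1/3$ and \emph{almost every} $t$. The bounds valid at every positive time in \cite{BM} and \cite{CZ} have exponents smaller than $1/3$. For the viscous model with $\lambda>2^{3/2}$, Zhang \cite{Zhang} has recently proved global regularity up to the critical dissipation exponent. To our knowledge, convergence to the family \eqref{family} was not known in any topology.

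We prove the conjecture and answer both questions, for every $\lambda>1$. Let $X\not\equiv0$ be any global solution with values in $l^2$. No sign condition and no energy inequality are assumed. Then there are $n_0$ and $t_0$ such that
\[
\sup_{n\geq1}\left|\frac{\lambda^{n_0}(t-t_0)\,|X_{n_0+n}(t)|}{a_n}-1\right|=O(t^{-\nu}),\qquad \nu=2\lambda^{2/3}-1,
\]
as $t\to\infty$ (Theorem~\ref{main}). For $\lambda=2$ one has $\nu\approx2.17$. A change of $t_0$ produces an error of order $t^{-1}$, and $\nu>1$, so exactly one self-similar solution is selected. Since the error is relative and uniform in $n$, the upper and lower Kolmogorov bounds hold at \emph{every} large time, with no loss.

Positive solutions of infinite initial energy are covered as well, provided that $\log^+X_n(0)=o(2^{n/2})$. We show that this condition, which replaces the boundedness assumed in \cite{BFM}, is optimal.

The proof has three steps. First, a relative entropy with weights $2^{-n}$ turns out to be a Lyapunov function in self-similar variables, and this gives the convergence of each component. These weights are familiar from the uniqueness proofs of \cite{BFM2}, \cite{BMR}, \cite{BM}, and they also appear in \cite{Zhang}. The logarithmic form of the entropy is modelled on Volterra's function for predator--prey systems. Second, closeness to the profile is propagated from each shell to the next, in a summable sequence of times. Third, a spectral gap is obtained by factorizing the linearized operator and exchanging the factors, which is the classical commutation method of Darboux (see \cite{Deift}).

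Two points are left open. We do not claim that the exponent $\nu$ is the best possible. Moreover, our Kolmogorov bound starts at a time which depends on the solution, so it does not decide whether such regularity holds at all positive times, as conjectured in \cite{CZ}.

\section{Solutions, signs and symmetries}

We keep the terminology of \cite{BFM}. Let $H=l^2$, with norm $|\cdot|_H$. Throughout the paper
\[
r:=\lambda^{2/3}>1,\qquad \nu:=2r-1,\qquad E_n(t):=\sum_{j=1}^nX_j^2(t).
\]

\begin{definition}
A componentwise solution is a sequence of $C^1$ functions on $[0,\infty)$ satisfying \eqref{model}. It is positive if $X_n(t)\geq0$ for all $n$ and $t$. It has finite energy for positive times if $X(t)\in H$ for all $t>0$.
\end{definition}

Galerkin approximation yields a solution with values in $H$ for each initial condition in $H$ \cite[Theorem 4]{BFM}. For any componentwise solution and $s\leq t$,
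\begin{equation}\label{voc}
X_n(t)=X_n(s)e^{-k_n\int_s^tX_{n+1}}+\int_s^te^{-k_n\int_\sigma^tX_{n+1}}k_{n-1}X_{n-1}^2(\sigma)\,d\sigma,
\end{equation}
and
\begin{equation}\label{flux}
\dot E_n=-2k_nX_n^2X_{n+1}.
\end{equation}
By \eqref{voc}, a component which is nonnegative at some time remains so. If all components are nonnegative at time $s$ and $X_1(s)>0$, they are all strictly positive for $t>s$. By \eqref{flux}, each $E_n$ is nonincreasing along a positive solution.

Suppose $X(0)\neq0$ and let $n_0+1$ be the first index with $X_{n_0+1}(0)\neq0$. Then $X_n\equiv0$ for $n\leq n_0$, and $X_{n_0+1}$ never vanishes. We obtain another solution by changing the sign of $X_{n_0+1}$, by passing to $(\lambda^{n_0}X_{n_0+n})_{n\geq1}$, by translating time, or by passing to $\alpha X(\alpha t)$ with $\alpha>0$. In particular we may always reduce to $n_0=0$ and $X_1>0$.

\section{Dissipation of energy and eventual positivity}

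In this section constants depend only on $\lambda$. The first result strengthens Theorems 5 and 8 of \cite{BFM}.

\begin{theorem}\label{dissip}
\begin{enumerate}[i)]
\item There is $C_*=C_*(\lambda)$ such that every positive componentwise solution with
\begin{equation}\label{growth}
\lim_{n\to\infty}2^{-n/2}\log^+X_n(0)=0
\end{equation}
satisfies $|X(t)|_H\leq C_*/t$ for all $t>0$.
\item For every $c>0$ there is a positive componentwise solution such that $X_n(0)\leq\exp(c\,2^{n/2})$ for all $n$, and $X(t)\notin H$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

The second result was proved in \cite{BM} for solutions with nonincreasing energy. We remove that hypothesis.

\begin{theorem}\label{positivity}
If $X$ has finite energy for positive times and $X_1(0)>0$, then there is $T$ such that $X_n(t)>0$ for all $n\geq1$ and $t\geq T$.
\end{theorem}

Part (ii) of Theorem~\ref{dissip} is proved in the Appendix. The other statements come from one inequality. It is obtained by differentiating a product of neighbouring components, a device used for instance in \cite{Ces}.

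\begin{lemma}\label{L4}
Let $X$ be a componentwise solution, $I$ a compact interval and $\bar E_n=\max_IE_n$. Then
\[
\int_IE_n^2\,dt\leq C_0\,\bar E_n\,\bar E_{n+2}^{1/2},\qquad n\geq1.
\]
\end{lemma}

\begin{proof}
The only possible change of sign of $X_{j+1}$ is from negative to nonnegative. So $E_j$ is first nondecreasing and then nonincreasing, and \eqref{flux} gives $\int_Ik_jX_j^2|X_{j+1}|\leq\bar E_j$. From \eqref{model},
\[
k_jX_j^4=\frac d{dt}(X_j^2X_{j+1})+k_jX_j^2X_{j+1}(2X_{j+1}+\lambda X_{j+2})-2k_{j-1}X_{j-1}^2X_jX_{j+1}.
\]
Hence $k_j\int_IX_j^4\leq(6+\lambda)\bar E_n\bar E_{n+2}^{1/2}$ for $j\leq n$. We conclude by Minkowski's inequality in $L^2(I)$, since $\sum_jk_j^{-1/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dissip}-i]
Condition \eqref{growth} is invariant under $X\mapsto\alpha X(\alpha t)$, so it is enough to consider $t=1$. Put $\ell_{n,j}=\log^+E_n(2^{-j})$. The lemma on $[2^{-j-1},2^{-j}]$ and the monotonicity of $E_n$ give
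\[
\ell_{n,j}\leq C(j+1)+\tfrac12\ell_{n,j+1}+\tfrac14\ell_{n+2,j+1}.
\]
After $J$ iterations, using monotonicity once more,
\[
\ell_{n,0}\leq C\sum_{j\geq0}(j+1)\left(\tfrac34\right)^j+2^{-J}\sum_{i=0}^J\binom Ji2^{-i}\log^+E_{n+2i}(0).
\]
By \eqref{growth}, $2^{-i}\log^+E_{n+2i}(0)\to0$ as $i\to\infty$. The last term is a binomial average of this sequence, so it tends to zero as $J\to\infty$. Thus $E_n(1)$ is bounded by a constant depending only on $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positivity}]
Translating time, we may assume $X(0)\in H$. Let $E=|X|_H^2$. Letting $n\to\infty$ in the lemma,
\begin{equation}\label{Eineq}
\int_IE^2\,dt\leq C_0\sup_IE^{3/2}.
\end{equation}
The set $\mathcal N(t)=\{n\geq1:X_{n+1}(t)<0\}$ decreases with $t$, and $E_n$ is nondecreasing on $[0,t]$ whenever $n\in\mathcal N(t)$.

Let $h_j=8C_02^{-j}E(0)^{-1/2}$, $t_j=h_0+\dots+h_{j-1}$ and $T_1=\sum_{j\geq0}h_j$. If $\mathcal N(T_1)$ were infinite, $E$ would be nondecreasing on $[0,T_1]$. Then \eqref{Eineq} would give $h_jE(t_j)^2\leq C_0E(t_{j+1})^{3/2}$, and by induction $E(t_j)\geq4^jE(0)$ for all $j$. This contradicts $E(T_1)<\infty$.

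So $\mathcal N(T_1)$ is finite and $E$ is nonincreasing on $[T_1,\infty)$. By \eqref{Eineq}, $E(t)\to0$. But $n\in\mathcal N(t)$ implies $E(t)\geq E_n(0)\geq X_1^2(0)$. Hence $\mathcal N(t)$ is empty for large $t$, and strict positivity follows from \eqref{voc}.
\end{proof}

\section{Self-similar solutions and the main result}

The functions $a_n/(t-t_0)$, with $t_0<0$, solve \eqref{model} if and only if $a_0=0$ and
\begin{equation}\label{profile}
a_n+k_{n-1}a_{n-1}^2=k_na_na_{n+1},\qquad n\geq1.
\end{equation}
For the existence of a finite energy profile see \cite[Theorem 10]{BFM} and \cite{Jeong}. We need explicit bounds, valid for all $\lambda$, so a short independent construction is given in the Appendix.

\begin{theorem}\label{teo profile}
There is a solution of \eqref{profile} with $a_n>0$ for $n\geq1$, such that the numbers $q_n:=k_na_{n+1}$ and $e_n:=q_{n+1}-rq_n$ satisfy
\begin{equation}\label{ebounds}
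q_1=1,\qquad e_*\leq e_n\leq\tfrac32e_*\quad(n\geq1),\qquad\text{where }e_*:=\frac1{2r+1}.
\end{equation}
\end{theorem}

From now on $a$ denotes this sequence. By \eqref{ebounds}, $q_n/r^n$ increases to a finite limit. Hence $k_n^{1/3}a_n$ has a finite positive limit, $a_n^2$ is comparable to $r^{-n}$, and $a\in H$. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a componentwise solution with finite energy for positive times, and let $n_0+1$ be the first index with $X_{n_0+1}(0)\neq0$. Then there exist a unique $t_0\in\mathbb R$ and constants $C,T>0$ such that, for $t\geq T$, one has $X_n(t)>0$ for all $n\geq n_0+2$ and
\begin{equation}\label{mainest}
\sup_{n\geq1}\left|\frac{\lambda^{n_0}(t-t_0)\,|X_{n_0+n}(t)|}{a_n}-1\right|\leq Ct^{-\nu}.
\end{equation}
\end{theorem}

By Theorem~\ref{dissip}, this applies to all non-zero positive solutions satisfying \eqref{growth}, and it fails if \eqref{growth} is relaxed to $\log^+X_n(0)\leq c\,2^{n/2}$. Applied to a self-similar solution, it gives back the classification \eqref{family}, up to the sign of the first non-zero component. In particular $a$ is unique.

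\begin{corollary}\label{K41cor}
In the setting of Theorem~\ref{main}, the energy is a $C^1$ function for large $t$. With $\Pi:=-\frac12\frac d{dt}|X|_H^2$, we have
\[
|X(t)|_H^2=\frac{\lambda^{-2n_0}|a|_H^2}{(t-t_0)^2}\bigl(1+O(t^{-\nu})\bigr),\qquad
\Pi(t)=\frac{\lambda^{-2n_0}|a|_H^2}{(t-t_0)^3}\bigl(1+O(t^{-\nu})\bigr),
\]
and, for every sufficiently large $t$,
\[
\lim_{n\to\infty}k_n^{1/3}X_n(t)=\lambda^{1/9}\,\Pi(t)^{1/3}.
\]
\end{corollary}

The next three sections contain the proofs. By the symmetries and by Theorems~\ref{dissip} and~\ref{positivity}, we assume from now on that $n_0=0$, $X(0)\in H$, $X_n(t)>0$ for all $n\geq1$ and $t\geq0$, and $|X(t)|_H\leq C_*/t$. Constants may now depend on the solution.

\section{Convergence of each component}

Put $b_n=q_n-1$ and $F_n=k_na_n^2a_{n+1}$, with $F_0=0$. By \eqref{profile},
\[
F_n=q_na_n^2,\qquad F_{n-1}=b_na_n^2,\qquad F_n=\sum_{j\leq n}a_j^2\uparrow|a|_H^2.
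\]
Note that $b_1=0$ and $b_n>0$ for $n\geq2$. We use the variables
\[
\tau=\log t\geq0,\qquad y_n(\tau)=\frac{tX_n(t)}{a_n}>0,
\]
and a prime denotes $d/d\tau$. We set $y_0=1$; this value plays no role. The system becomes
\begin{equation}\label{yeq}
y_n'=y_n+b_ny_{n-1}^2-q_ny_ny_{n+1},
\end{equation}
or equivalently
\begin{equation}\label{yeq2}
a_n^2y_n'=F_{n-1}(y_{n-1}^2-y_n)-F_ny_n(y_{n+1}-1),
\end{equation}
and $\sum_na_n^2y_n^2\leq C_*^2$.

\begin{theorem}\label{entropy}
The sum of nonnegative terms
\[
\mathcal V:=\sum_{n\geq1}2^{-n}a_n^2\,(y_n^2-1-2\log y_n)
\]
satisfies, for all $\tau\geq0$,
\begin{equation}\label{entineq}
\mathcal V(\tau)+\int_0^\tau\sum_{n\geq1}2^{-n}F_n(y_{n+1}-1)^2\Bigl(1+\frac{y_n^2}{y_{n+1}}\Bigr)\leq\mathcal V(0)<\infty.
\end{equation}
Moreover $y_n(\tau)\to1$ as $\tau\to\infty$, for each $n$.
\end{theorem}

Boundary terms at $n=\infty$ will be removed by means of a time-averaged Kolmogorov bound. Related estimates are in \cite{CFP} and \cite{BM}.

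\begin{lemma}\label{average}
For every compact interval $I\subset[0,\infty)$, $\sup_n\int_Iy_n^2\,d\tau<\infty$.
\end{lemma}

\begin{proof}
Integrating
\[
\Bigl(\sum_{j\leq n}a_j^2y_j^2\Bigr)'=2\sum_{j\leq n}a_j^2y_j^2-2F_ny_n^2y_{n+1}
\]
we get $\int_Iy_n^2y_{n+1}\leq C$, with $C$ independent of $n$. The equation for $y_{n+1}$ gives
\[
F_ny_n^2\leq a_{n+1}^2y_{n+1}'+F_{n+1}y_{n+1}y_{n+2}.
\]
Here $a_{n+1}^2y_{n+1}\leq C$ and $y_{n+1}y_{n+2}\leq y_{n+1}^2y_{n+2}+y_{n+2}$. So $A_n=1+\int_Iy_n^2$ satisfies $A_n\leq C\sqrt{A_{n+2}}$ with some $C\geq1$, whence $A_n\leq C^2(A_{n+2i})^{2^{-i}}$ for all $i$. Since $A_n=O(r^n)$, letting $i\to\infty$ gives $A_n\leq C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
\emph{Part 1.} We show that $\mathcal V(0)<\infty$. Let $t_n=1-\lambda^{1-n}$, so that $k_n(t_{n+1}-t_n)=\lambda-1$, and let $\mu_n=\min_{[t_n,1]}X_n>0$. For $t\in[t_{n+1},1]$ we apply \eqref{voc} to $X_{n+1}$ on the interval of length $t_{n+1}-t_n$ ending at $t$. This gives
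\[
\mu_{n+1}\geq c\mu_n^2,\qquad c=(\lambda-1)e^{-\lambda(\lambda-1)|X(0)|_H}.
\]
Hence $c\mu_n\geq(c\mu_1)^{2^{n-1}}$ and $-\log y_n(0)\leq C2^n$. As $a\in H$ and $\sum a_n^2y_n^2\leq C_*^2$, the claim follows.

\emph{Part 2.} Let $\mathcal V_m$ be the sum of the first $m$ terms. We differentiate it using \eqref{yeq2} and collect the terms containing $F_n$. For $n<m$, writing $x=y_n$ and $y=y_{n+1}$, the coefficient of $2^{-n}F_n$ is
\[
\Bigl(y-\frac1y\Bigr)(x^2-y)-2(x^2-1)(y-1)=-(y-1)^2\Bigl(1+\frac{x^2}y\Bigr).
\]
The remaining term is
\[
-2^{1-m}F_m(y_m^2-1)(y_{m+1}-1)\leq2^{1-m}F_m(y_m^2+y_{m+1}).
\]
By Lemma~\ref{average}, the integral of the right-hand side over $[0,\tau]$ tends to zero as $m\to\infty$. Monotone convergence gives \eqref{entineq}.

\emph{Part 3.} Each $y_n$ is bounded, so by \eqref{yeq} are $y_n'$ and $y_n''$. For $n\geq2$, \eqref{entineq} gives $y_n-1\in L^2(0,\infty)$, and therefore $y_n\to1$. Since $y_2''$ is bounded, $y_2'\to0$. Finally $b_2y_1^2=y_2'-y_2+q_2y_2y_3\to b_2$, so $y_1\to1$.
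\end{proof}

\section{Uniform convergence over the shells}

Let $d_n=y_{n+1}-y_n$ for $n\geq1$, and $d_0=0$. Equation \eqref{yeq} can be written
\begin{equation}\label{yd}
y_n'=y_n-y_n^2-b_n(y_n+y_{n-1})d_{n-1}-q_ny_nd_n.
\end{equation}
Subtracting two consecutive equations,
\begin{equation}\label{deq}
d_n'=2b_nd_{n-1}-(2b_{n+1}-b_n)d_n-q_{n+1}d_{n+1}+R_n,
\end{equation}
where
\begin{equation}\label{rem}
|R_n|\leq Cq_n\max_{|j-n|\leq1}|y_j-1|\;\bigl(|d_{n-1}|+|d_n|+|d_{n+1}|\bigr).
\end{equation}
We fix once and for all
\[
\rho=\tfrac34,\qquad \max\{\sqrt r,\ r/\sqrt2\}<p<r.
\]

\begin{theorem}\label{uniform}
As $\tau\to\infty$,
\[
\sum_{n\geq1}\frac{p^{2n}d_n^2}{q_n}\to0\qquad\text{and}\qquad\delta(\tau):=\sup_n|y_n(\tau)-1|\to0.
\]
Moreover $\sum_np^{2n}d_n^2$ is locally integrable on some half-line $[\tau_\infty,\infty)$.
\end{theorem}

Two lemmas are needed. The first applies to a range of shells where $y$ is already close to $1$. The second controls all the shells beyond that range, where no smallness is available. In both, the constants $\kappa>0$, $C$, $\delta_0\in(0,\frac12]$ and $N_1\geq3$ depend only on $\lambda$ and $p$, and we take them to be the same.

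\begin{lemma}\label{head}
Let $N_1\leq N\leq m$, and let $w_j>0$ satisfy $w_{j+1}/w_j\in\{p,\rho\}$. At any time when $|y_j-1|\leq\delta_0$ for $N-1\leq j\leq m+1$,
\[
\Bigl(\sum_{j=N}^m\frac{w_j^2d_j^2}{q_j}\Bigr)'\leq-\kappa\sum_{j=N}^mw_j^2d_j^2+C\bigl(w_{N-1}^2d_{N-1}^2+w_{m+1}^2d_{m+1}^2\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{ebounds}, \eqref{deq} and \eqref{rem},
\[
\frac{d_j'}{q_j}=2d_{j-1}-(2r-1)d_j-rd_{j+1}+O\bigl((\delta_0+r^{-N_1})(|d_{j-1}|+|d_j|+|d_{j+1}|)\bigr).
\]
Multiply by $w_j^2d_j$ and sum. With $p_j=w_{j+1}/w_j$, the main terms give
\begin{multline*}
-(2r-1)\sum_{j=N}^mw_j^2d_j^2+\sum_{j=N}^{m-1}\Bigl(2p_j-\frac r{p_j}\Bigr)(w_jd_j)(w_{j+1}d_{j+1})\\
+2w_N^2d_Nd_{N-1}-rw_m^2d_md_{m+1}.
\end{multline*}
The increasing function $x\mapsto2x-r/x$ equals $-(2r-1)$ at $x=\frac12$ and $2r-1$ at $x=r$. Both $p$ and $\rho$ lie in $(\frac12,r)$. So the first two sums together are at most $-c\sum w_j^2d_j^2$, with $c=c(\lambda,p)>0$. The boundary terms are handled by Young's inequality, and the error by taking $\delta_0$ small and $N_1$ large.
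\end{proof}

The next lemma is a weighted relative energy estimate in the spirit of \cite{CFP}, in which the reference level is the current value of $y_M$. Given $M$, put
\[
z_n=\frac{y_n}{y_M}-1,\qquad\Theta_M=\sum_{n>M}\rho^{n-M}a_n^2z_n^2,\qquad S_M=\sum_{n>M}\rho^{n-M}z_n^2.
\]
The function $\Theta_M$ is continuous, because $a_ny_n\leq C_*$. The function $S_M$ is locally integrable by Lemma~\ref{average}. Differential inequalities involving $\Theta_M$ are meant in integrated form.

\begin{lemma}\label{tail}
Let $M\geq N_1$. On any time interval where $|y_j-1|\leq\delta_0$ for $|j-M|\leq1$,
\[
\Theta_M'\leq-\kappa S_M+C(d_{M-1}^2+d_M^2).
\]
\end{lemma}

\begin{proof}
Let $\zeta_n=1+z_n>0$ and $g=y_M'/y_M-1+y_M$. From \eqref{yeq},
\[
a_n^2z_n'=y_M\bigl[F_{n-1}(\zeta_{n-1}^2-\zeta_n)-F_n\zeta_nz_{n+1}\bigr]-ga_n^2\zeta_n.
\]
Multiply by $2\rho^{n-M}z_n$ and sum over $M<n\leq m$. Put $W_n=\rho^{n-M}F_n$. For $M\leq n<m$, writing $u=z_n$ and $v=z_{n+1}\geq-1$, the coefficient of $y_MW_n$ is
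\[
2\rho v(2u+u^2-v)-2u(1+u)v=uv-\tfrac12u^2v-\tfrac32v^2\leq u^2-v^2.
\]
This includes $n=M$, where $u=0$. Since $F_n\to|a|_H^2$, for $N_1$ large we have
\[
\sum_{n=M}^{m-1}W_n(z_n^2-z_{n+1}^2)\leq-\sum_{n=M+1}^m(W_{n-1}-W_n)z_n^2\leq-\frac{|a|_H^2}4\sum_{n=M+1}^m\rho^{n-M}z_n^2.
\]
The term containing $W_m$ is
\[
-2y_MW_mz_m\zeta_mz_{m+1}\leq2y_MW_m(\zeta_m^2+\zeta_m\zeta_{m+1}).
\]
By Lemma~\ref{average}, the time integral of the right-hand side tends to zero as $m\to\infty$.

It remains to treat $g$. Let $\omega=|d_{M-1}|+|d_M|\leq4\delta_0$. By \eqref{yd}, $|g|\leq Cq_M\omega$, and $q_Ma_n^2\leq F_n$ for $n>M$. So the terms containing $g$ add up to at most
\[
C\omega\sum_{n>M}\rho^{n-M}(|z_n|+z_n^2)\leq C\omega\sqrt{S_M}+C\delta_0S_M.
\]
As $y_M\geq\frac12$, we conclude by Young's inequality, taking $\delta_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
\emph{Part 1. A family of functionals.} Let $N=N_1$. For $M>N$, let $w_j=p^j$ if $j\leq M$ and $w_j=p^M\rho^{j-M}$ if $j\geq M$. With $\beta>0$ and an integer $K\geq1$ to be chosen, define
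\[
\Phi_M=\sum_{j=N}^{M+K}\frac{w_j^2d_j^2}{q_j}+\beta p^{2M}\Theta_M,\qquad
D_M=\sum_{j=N}^{M+K}w_j^2d_j^2+p^{2M}S_M.
\]
No constant below depends on $M$. Suppose that, on some time interval,
\begin{equation}\label{boot}
|y_j-1|\leq\delta_0\qquad\text{for }N-1\leq j\leq M+K+1.
\end{equation}
Then
\begin{equation}\label{dS}
d_j^2=y_M^2(z_{j+1}-z_j)^2\leq C\rho^{M-j}S_M,\qquad j>M,
\end{equation}
and the two lemmas give
\begin{multline*}
\Phi_M'\leq-\kappa\sum_{j=N}^{M+K}w_j^2d_j^2+C\beta p^{2M}(d_{M-1}^2+d_M^2)\\
-(\beta\kappa-C\rho^K)p^{2M}S_M+Cp^{2N}d_{N-1}^2,
\end{multline*}
with $C$ independent of $\beta$ and $K$. We fix $\beta$ so small that the second term is absorbed by half of the first. Then we fix $K$ so large that $C\rho^K\leq\beta\kappa/2$. Thus, under \eqref{boot}, there is $c>0$ such that
\begin{equation}\label{Psi}
\Psi_M'\leq-cD_M,\qquad\text{where}\quad\Psi_M(\tau):=\Phi_M(\tau)+Cp^{2N}\int_\tau^\infty d_{N-1}^2.
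\end{equation}
The integral is finite by \eqref{entineq}, since $N\geq3$.

Because $p^2>r$, we have $\sum_{j=N}^{M+K}|d_j|\leq C\sqrt{\Phi_M}$. By Theorem~\ref{entropy} there is $\tau_*$ such that $y_{N-1}$ and $y_N$ are within $\delta_0/2$ of $1$ on $[\tau_*,\infty)$. Hence there is $\epsilon>0$ such that \eqref{boot} holds whenever $\tau\geq\tau_*$ and $\Psi_M(\tau)\leq\epsilon$. By continuity and \eqref{Psi}, if $\tau_M\geq\tau_*$ and $\Psi_M(\tau_M)<\epsilon$, then \eqref{boot} holds on $[\tau_M,\infty)$ and
\begin{equation}\label{PsiM}
\Psi_M(\tau)+c\int_{\tau_M}^\tau D_M\leq\Psi_M(\tau_M),\qquad\tau\geq\tau_M.
\end{equation}

\emph{Part 2. From $M$ to $M+1$.} Under \eqref{boot} we have
\begin{equation}\label{step}
\Psi_{M+1}\leq\Psi_M+Cr^{-M}D_M.
\end{equation}
Indeed, the terms with $j\leq M$ are the same in $\Phi_M$ and $\Phi_{M+1}$. The $K+1$ terms of $\Phi_{M+1}$ with $j>M$ are bounded by $Cr^{-M}p^{2M}S_M$, by \eqref{dS}. Finally $y_n/y_{M+1}-1=(z_n-z_{M+1})y_M/y_{M+1}$ and $a_n^2\leq Cr^{-M}$ for $n>M$, so $\Theta_{M+1}\leq Cr^{-M}S_M$.

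If \eqref{PsiM} holds, we can choose $\tau_{M+1}\in[\tau_M,\tau_M+r^{-M/2}]$ such that $cD_M(\tau_{M+1})\leq r^{M/2}\Psi_M(\tau_M)$. Then \eqref{step} yields
\begin{equation}\label{product}
\Psi_{M+1}(\tau_{M+1})\leq(1+Cr^{-M/2})\,\Psi_M(\tau_M).
\end{equation}

\emph{Part 3. Induction.} Let $P<\infty$ be the product over $M>N$ of the factors in \eqref{product}, and let $\ell=\sum_{M>N}r^{-M/2}$. By Theorem~\ref{entropy} and dominated convergence, $\Psi_{N+1}(\tau)\to0$ as $\tau\to\infty$. Take any $\sigma\geq\tau_*$ with $P\Psi_{N+1}(\sigma)<\epsilon$, and set $\tau_{N+1}=\sigma$. By induction we obtain times $\tau_M\leq\sigma+\ell$ with $\Psi_M(\tau_M)\leq P\Psi_{N+1}(\sigma)$, for all $M>N$. Letting $M\to\infty$ in \eqref{PsiM},
\[
\sum_{j\geq N}\frac{p^{2j}d_j^2(\tau)}{q_j}+c\int_{\sigma+\ell}^\tau\sum_{j\geq N}p^{2j}d_j^2\leq P\Psi_{N+1}(\sigma),\qquad\tau\geq\sigma+\ell.
\]
The right-hand side tends to zero as $\sigma\to\infty$, and $d_j\to0$ for each $j<N$. This proves the statements about $d$. By the Cauchy--Schwarz inequality $\sum_j|d_j|\to0$, and so $\delta(\tau)\to0$.
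\end{proof}

\section{Selection of one self-similar solution}

To determine $t_0$ we must show that the differences $d_n$ decay faster than $e^{-\tau}$. Let
\[
\xi_n=(2^{-n}F_n)^{1/2}d_n,\qquad s_n=\sqrt{2b_nq_n},
\]
so that $\xi_0=0$ and $s_1=0$. Since $F_n/F_{n-1}=q_n/b_n$ for $n\geq2$, equation \eqref{deq} becomes
\begin{equation}\label{xi}
\xi'=-\mathcal A\xi+\tilde R,\qquad(\mathcal A\xi)_n=-s_n\xi_{n-1}+(2b_{n+1}-b_n)\xi_n+s_{n+1}\xi_{n+1},
\end{equation}
with $|\tilde R_n|\leq C\delta q_n(|\xi_{n-1}|+|\xi_n|+|\xi_{n+1}|)$. The off-diagonal part of $\mathcal A$ is skew-symmetric. A direct energy estimate is however not sufficient, because the first diagonal entry $2b_2$ is smaller than $1$ when $\lambda$ is near $1$. We therefore factorize $\mathcal A$.

\begin{lemma}\label{G}
There are numbers $G_n\in[2rq_n-1,\,2rq_n]$, $n\geq1$, such that
\begin{equation}\label{Grec}
G_n=2b_{n+1}-b_n+\frac{s_{n+1}^2}{G_{n+1}}.
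\end{equation}
\end{lemma}

\begin{proof}
If $G_{n+1}\in[2rq_{n+1}-1,2rq_{n+1}]$, then
\[
\frac{b_{n+1}}r\leq\frac{s_{n+1}^2}{G_{n+1}}\leq\frac{b_{n+1}}r+\frac1{2r},
\]
where the upper bound uses $b_{n+1}+\frac12\leq rq_{n+1}$. Substituting $b_{n+1}=rq_n+e_n-1$,
\[
2b_{n+1}-b_n+\frac{b_{n+1}}r=2rq_n-1+\frac{e_n-e_*}{re_*},
\]
and the last fraction lies in $[0,\frac1{2r}]$ by \eqref{ebounds}. So \eqref{Grec} gives $G_n\in[2rq_n-1,2rq_n]$. We now solve \eqref{Grec} backward from $G_m=2rq_m$, and let $m\to\infty$ along a diagonal subsequence.
\end{proof}

Define two bidiagonal matrices by
\[
(L\xi)_n=\sqrt{G_n}\,\xi_n-\frac{s_n}{\sqrt{G_n}}\,\xi_{n-1},\qquad
(U\eta)_n=\sqrt{G_n}\,\eta_n+\frac{s_{n+1}}{\sqrt{G_{n+1}}}\,\eta_{n+1}.
\]
Relation \eqref{Grec} says that $\mathcal A=UL$.

\begin{lemma}\label{gap}
For large $\tau$, the sequence $\eta=L\xi$ belongs to $H$, the function $|\eta|_H^2$ is locally absolutely continuous, and
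\[
\bigl(|\eta|_H^2\bigr)'\leq-2\bigl(\nu-C\delta(\tau)\bigr)|\eta|_H^2.
\]
\end{lemma}

\begin{proof}
We have $\eta'=-LU\eta+L\tilde R$, and
\[
(LU\eta)_n=\Bigl(G_n-\frac{s_n^2}{G_n}\Bigr)\eta_n+s_{n+1}\sqrt{\frac{G_n}{G_{n+1}}}\,\eta_{n+1}-s_n\sqrt{\frac{G_{n-1}}{G_n}}\,\eta_{n-1},
\]
the last term being absent for $n=1$. The off-diagonal part is again skew-symmetric. Since $G_n\geq2rq_n-1\geq q_n$, the diagonal entries satisfy
\begin{equation}\label{diag}
G_n-\frac{s_n^2}{G_n}\geq2rq_n-1-2b_n=1+2(r-1)q_n.
\end{equation}

As $p^2>r^2/2$, Theorem~\ref{uniform} shows that, for large $\tau$, $\sum q_n\xi_n^2$ is finite and $\sum q_n^2\xi_n^2$ is locally integrable. The first sum controls $|\eta|_H^2$. The second controls $\sum q_n\eta_n^2$ and $\sum|\eta_n\eta_n'|$. So $|\eta|_H^2$ can be differentiated term by term, and the skew-symmetric terms cancel at almost every time.

To estimate the remainder, write
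\[
q_n\xi_n=\frac{q_n}{\sqrt{G_n}}\,\eta_n+\gamma_n\,q_{n-1}\xi_{n-1},\qquad\gamma_n=\frac{q_ns_n}{q_{n-1}G_n}\longrightarrow\frac1{\sqrt2},
\]
for $n\geq2$; for $n=1$ only the first term is present. Then $\gamma_{j+1}\cdots\gamma_n\leq C(3/4)^{n-j}$, and Young's inequality for convolutions gives $\sum q_n^2\xi_n^2\leq C\sum q_n\eta_n^2$. Hence $\sum\tilde R_n^2\leq C\delta^2\sum q_n\eta_n^2$. The entries in the $n$-th row of $L$ are $O(\sqrt{q_n})$, so
\[
|\langle\eta,L\tilde R\rangle_H|\leq C\delta\sum_nq_n\eta_n^2.
\]
Together with \eqref{diag}, this gives
\[
\tfrac12\bigl(|\eta|_H^2\bigr)'\leq-|\eta|_H^2-\bigl(2(r-1)-C\delta\bigr)\sum_nq_n\eta_n^2.
\]
The claim follows, since $\delta\to0$, $q_n\geq1$ and $\nu=1+2(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that, for some $\mu\in(1,\nu]$,
\begin{equation}\label{mu}
|\eta(\tau)|_H=O(e^{-\mu\tau}).
\end{equation}
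By Lemma~\ref{gap} and $\delta\to0$, this holds for every $\mu\in(1,\nu)$. Since $L$ is lower triangular with non-zero diagonal, $d_n=O(e^{-\mu\tau})$ for each fixed $n$.

Choose $N\geq N_1$ with $\kappa q_N>2\nu$, and let $Y=\sum_{j\geq N}p^{2j}d_j^2/q_j$. For large $\tau$ we apply Lemma~\ref{head} with $w_j=p^j$ and let $m\to\infty$. By Theorem~\ref{uniform}, the termwise derivative of $Y$ converges in $L^1_{\rm loc}$ and the boundary term at $m+1$ disappears. We get
\[
Y'\leq-\kappa q_NY+Cp^{2N}d_{N-1}^2.
\]
Thus $Y=O(e^{-2\mu\tau})$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{osc}
\sup_n|y_n-y_1|\leq\sum_j|d_j|=O(e^{-\mu\tau}).
\end{equation}

By \eqref{yd} with $n=1$, the function $v=1/y_1$ solves $v'=1-v+vd_1$. So
\[
\bigl(e^\tau(v-1)\bigr)'=e^\tau vd_1=O(e^{(1-\mu)\tau}).
\]
Since $\mu>1$, $e^\tau(v-1)$ has a finite limit, which we call $-t_0$, and $v=1-t_0/t+O(t^{-\mu})$. With \eqref{osc}, this gives, uniformly in $n$,
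\[
\frac{(t-t_0)X_n(t)}{a_n}=\Bigl(1-\frac{t_0}t\Bigr)y_n=1+O(t^{-\mu}).
\]
In particular $\delta(\tau)=O(e^{-\tau})$ is integrable. Lemma~\ref{gap} now gives \eqref{mu} with $\mu=\nu$, and the same argument yields \eqref{mainest}. The number $t_0$ is unique because $\nu>1$. The sign assertion is Theorem~\ref{positivity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{K41cor}]
The formula for the energy is immediate from \eqref{mainest}. By Theorem~\ref{uniform}, $|d_n|\leq C(\sqrt r/p)^n$ uniformly for large $\tau$. Hence $k_n^{1/3}X_n(t)$ converges as $n\to\infty$, uniformly for large $t$, to a continuous function $f(t)$. By \eqref{flux},
\[
-\tfrac12\dot E_n=k_nX_n^2X_{n+1}\longrightarrow\lambda^{-1/3}f^3
\]
uniformly for large $t$. So the energy is $C^1$ and $\Pi=\lambda^{-1/3}f^3$. The asymptotics of $\Pi$ follow from \eqref{mainest} and $F_n\to|a|_H^2$.
\end{proof}

\section{Appendix}

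\subsection{Proof of Theorem~\ref{teo profile}}

For a positive sequence, \eqref{profile} is equivalent to
\[
q_1=1,\qquad q_2=1+\lambda^2a_1^2,\qquad q_{n+1}(q_{n+2}-1)=r^3q_n^2\quad(n\geq1).
\]
The second relation defines $a_1>0$ as soon as $q_2>1$. In terms of $e_n=q_{n+1}-rq_n$, the third one reads
\begin{equation}\label{erec}
e_{n+1}-e_*=-2r(e_n-e_*)+\frac{re_n^2}{q_{n+1}}.
\end{equation}
We regard all these quantities as continuous functions of $e_1$. We construct nested compact intervals $J_n$ of values of $e_1$ with the following properties:
\begin{enumerate}[a)]
\item on $J_n$, the numbers $e_1,\dots,e_n$ lie in $[e_*,\frac32e_*]$;
\item $e_n=e_*$ at one endpoint of $J_n$, and $e_{n+1}<e_*$ at the other.
\end{enumerate}
Any point of $\bigcap_nJ_n$ then gives the required profile. Note that $e_*<\frac13$, and that $q_{n+1}\geq r$ on $J_n$.

Take $J_1=[e_*,\frac32e_*]$. At its right endpoint, $e_2-e_*\leq-re_*+\frac94e_*^2<0$.

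Suppose $J_n$ has been constructed. On it, by \eqref{erec},
\[
e_{n+1}-e_*\leq-2r(e_n-e_*)+e_n^2\leq e_*^2,
\]
so $e_{n+1}\leq\frac43e_*$. At the endpoint $x$ where $e_n=e_*$, we have $e_{n+1}-e_*=re_*^2/q_{n+1}>0$. Let $J_{n+1}\subset J_n$ be the interval from $x$ to the nearest point at which $e_{n+1}=e_*$; such a point exists by (b). Then (a) holds for $n+1$. Moreover, at $x$, using $q_{n+2}\geq rq_{n+1}$,
\[
e_{n+2}-e_*=-\frac{2r^2e_*^2}{q_{n+1}}+\frac{re_{n+1}^2}{q_{n+2}}\leq\Bigl(\frac{16}9-2r^2\Bigr)\frac{e_*^2}{q_{n+1}}<0.
\]
So (b) holds for $n+1$, and the induction is finished.

\subsection{Proof of Theorem~\ref{dissip}-ii}

Fix a large integer $j_1$. Let $B_j=0$ for $j<j_1$, $B_{j_1}=1$, and
\[
B_{j+1}=j\,k_{2j-1}\,(B_1^2+\dots+B_j^2),\qquad j\geq j_1.
\]
The initial condition is $X_{2j-1}(0)=B_j$ and $X_{2j}(0)=0$. For $j\geq j_1$ we have $1\leq B_j\leq B_{j+1}\leq j^2k_{2j-1}B_j^2$, so
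\[
2^{-j}\log B_j\leq\sum_{i\geq j_1}2^{-i-1}\log(i^2k_{2i-1})\leq c/2
\]
if $j_1$ is large enough. This gives $X_n(0)\leq\exp(c\,2^{n/2})$.

Consider the first $2J-1$ equations with $X_{2J}\equiv0$. Their solution is global and nonnegative, and it satisfies $X_n^2(t)\leq E_n(0)$. Fix $T>0$. We claim that
\begin{equation}\label{blocked}
X_{2j-1}\geq B_j/2\quad\text{on }[0,T],\qquad\text{for }\max\{j_1,4T\}\leq j\leq J.
\end{equation}
This is true for $j=J$, because $X_{2J-1}$ is nondecreasing. Assume it for $j+1$, and let $n=2j-1$. Then
\[
\dot X_{n+1}\leq k_n\bigl(E_n(0)-\tfrac12B_{j+1}X_{n+1}\bigr),\qquad X_{n+1}(0)=0,
\]
so $X_{n+1}\leq2E_n(0)/B_{j+1}=2/(jk_n)$ on $[0,T]$. By \eqref{voc}, $X_n\geq B_je^{-2T/j}\geq B_j/2$, which proves the claim.

For each $n$, the functions $X_n$ and $\dot X_n$ are bounded uniformly in $J$. By the Ascoli--Arzel\`a theorem and a diagonal argument, a subsequence converges as $J\to\infty$ to a positive componentwise solution. This solution satisfies the inequality in \eqref{blocked} for every $T$ and all $j\geq\max\{j_1,4T\}$. At each time it has infinitely many components of size at least $\frac12$, so its energy is always infinite.

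\end{document}
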